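\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\Cc}{\mathcal C}
\DeclareMathOperator{\capa}{cap}

\title{Regular hyperbolic polygons minimize conformal capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, among all simple hyperbolic polygons with at most $n$ sides and given hyperbolic area, the regular $n$-gon has the least conformal capacity. The minimizer is unique up to isometry. The result holds for every $n\geq3$ and every admissible area, without any convexity assumption. It settles a conjecture of Nasser and Vuorinen and is the hyperbolic counterpart of the theorem of Solynin and Zalgaller on logarithmic capacity. The Euclidean proof relies on explicit formulas in terms of the Gamma function. We replace them by a convexity theorem for the capacity of one cell of a regular polygon, obtained by counting sign changes of solutions of the linearized Liouville equation. A fixed point argument then fits a suitable system of cells around an arbitrary simple polygon.
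\end{abstract}

\section{Introduction}
\label{sec:introduction}

Symmetrization shows that the disk is extremal for many functionals of potential theory among planar sets of given area. When the competitors are polygons with a bounded number of sides, the regular polygon is the natural candidate. Symmetrization is then of limited use, because it usually creates new sides. P\'olya and Szeg\H{o} \cite{PS} treated Euclidean triangles and quadrilaterals in this way and posed the problem for an arbitrary number of sides.

In the Euclidean plane, Solynin \cite{Solynin} solved the problem for the conformal radius, and Solynin and Zalgaller \cite{SZ} solved it for logarithmic capacity. Recent preprints of Bogosel, Bucur and Fragal\`a \cite{BBF}, Li \cite{Li} and Wang \cite{Wang} settle the problems for torsional rigidity and the first Dirichlet eigenvalue. In the hyperbolic plane, Barnard, Hadjicostas and Solynin \cite{BHS} proved isoperimetric inequalities for the conformal radius of polygons.

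Here we consider the conformal capacity of a hyperbolic polygon. Among all compact sets of given hyperbolic area, this capacity is smallest for a disk \cite{Gehring}. Nasser and Vuorinen \cite[Section~3]{NV} compared hyperbolic polygons of equal area numerically. Their experiments suggested that the regular polygon is extremal, and they stated the case of triangles as a conjecture. To our knowledge, even that case has remained open. The classical argument for triangles does not apply, since hyperbolic Steiner symmetrization does not take triangles to triangles; see \cite[Section~5]{BSV}. Moreover, no formula is known for the capacity of a hyperbolic triangle \cite{NV}, whereas explicit formulas are essential in \cite{SZ}.

To state the result, equip the unit disk $\D$ with the metric $2|dz|/(1-|z|^2)$, and write $|E|$ for the hyperbolic area of $E$. The conformal capacity of a compact set $E\subset\D$ is
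\[
 \capa E=\inf\left\{\int_\D|\nabla U|^2:
 U\in C_c^\infty(\D),\ U\geq1\text{ on }E\right\}.
\]
A \emph{polygon} is a compact subset of $\D$ bounded by a Jordan curve made of finitely many geodesic segments. A polygon with at most $n$ sides has area less than $(n-2)\pi$. For $0<A<(n-2)\pi$, let $P_n(A)$ be the regular $n$-gon of area $A$. We prove that
\begin{equation}\label{eq:main}
 \capa P\geq\capa P_n(|P|)
\end{equation}
for every polygon $P$ with at most $n$ sides, and that equality holds only for regular $n$-gons; see Theorem~\ref{thm:main}.

The plan of the proof is due to Solynin and Zalgaller. They cover a polygon by triangles whose areas are proportional to their apex angles, and estimate the capacity in the disjoint exterior regions obtained by prolonging the legs. We call such regions cells. Three facts are needed: symmetric cells are optimal, their capacity has a convexity property, and a suitable covering exists. We prove all three in the hyperbolic setting, with a different condition in place of proportionality.

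Convexity is the main obstacle. Let $2c(\alpha,\theta)$ be the capacity of the cell over an isosceles triangle with apex angle $2\alpha$ and area $2(\theta-\alpha)$. Theorem~\ref{thm:convex} shows that
\[
 \Psi_\eta(\theta)=\max_{0<\alpha<\theta}\bigl(c(\alpha,\theta)+\eta\alpha\bigr)
\]
is strictly convex for every $\eta>0$. We map half of the cell to a rectangle and express the second derivatives of $c$ as boundary integrals of the variation of the hyperbolic metric. This variation solves the linearized Liouville equation, and the signs of its boundary sources restrict its sign changes. The argument is thus of the variation diminishing type familiar from total positivity \cite{Karlin}. It requires no formula for $c$.

Section~\ref{sec:cells} introduces cells and proves that symmetric cells are optimal. Section~\ref{sec:convexity} establishes the convexity theorem. Section~\ref{sec:systems} constructs, for every polygon, a system of cells on which $\partial c/\partial\alpha$ has a common value. Section~\ref{sec:main} deduces \eqref{eq:main} and determines the case of equality. Appendix~\ref{app:regularity} verifies the regularity statements used in the calculations.

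\section{Exterior cells and variation formulas}
\label{sec:cells}

We first describe a cell through its conformal map onto a rectangle and record how its capacity changes when its sides move. Lengths, angles and areas are hyperbolic unless stated otherwise. The formulas of hyperbolic trigonometry that we use can be found in \cite[Chapter~7]{Beardon}.

A \emph{cell} is a closed convex set $Q\subset\D$ bounded by a geodesic segment, called the \emph{base}, and two disjoint geodesic rays, called the \emph{walls}. The walls start at the endpoints of the base, make angles $\beta_1,\beta_2\in(0,\pi)$ with it, and end at different points of $\partial\D$. The arc of $\partial\D$ adjacent to $Q$ is its \emph{ideal side}.

The capacity $\Cc=\Cc(Q)$ is the least Dirichlet integral over $Q$ of a function equal to $1$ on the base and to $0$ on the ideal side. Let $u$ be the minimizer, and let $G$ be the squared hyperbolic norm of its gradient. After reflecting $Q$ if necessary, there is a conformal map $f$ of the rectangle
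\[
 R=\{z=x+iy:0<x<\Cc,\ 0<y<1\}
\]
onto the interior of $Q$ such that $u\circ f=1-y$ and $z=0$ corresponds to the angle $\beta_1$. We identify the sides of $Q$ with those of $R$ and put
\[
 e^{\varphi}=\frac{2|f'|}{1-|f|^2}.
\]
Thus the hyperbolic metric is $e^\varphi|dz|$, and $G=e^{-2\varphi}$. The next two lemmas are standard. Their proofs are given in Appendix~\ref{app:regularity}.

\begin{lemma}\label{lem:liouville}
The function $\varphi$ satisfies $\Delta\varphi=e^{2\varphi}$ and extends smoothly by even reflection across the open base and walls. The function $\varphi+\log(1-y)$ is smooth up to the closed side $y=1$ and vanishes there. Near $z=0$,
\begin{equation}\label{eq:corner}
 \varphi=(\kappa-1)\log|z|+A_1(z)-\log\bigl(1-|z|^{2\kappa}A_2(z)\bigr),
 \qquad\kappa=\frac{2\beta_1}\pi,
\end{equation}
where $A_1,A_2$ are smooth and even in $x$ and in $y$. The analogous formula holds at $z=\Cc$. For a smooth family of cells, the capacity and all the smooth functions in this statement depend smoothly on the parameters.
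\end{lemma}

\begin{lemma}\label{lem:hadamard}
Suppose that the base and walls of a cell move smoothly with outward normal velocity $\nu$. Then the derivative of its capacity is
\[
 \dot\Cc=\int_{\mathrm{walls}}G\nu-\int_{\mathrm{base}}G\nu,
\]
where the integrals are taken with respect to arclength.
\end{lemma}

A cell is \emph{proper} if the geodesics containing its walls meet in $\D$. Their common point is the \emph{apex}. It lies behind the base and spans with it a triangle $T(Q)$. We say that $Q$ has \emph{type} $(\alpha,\theta)$ if the angle of $T(Q)$ at the apex is $2\alpha$ and $\beta_1+\beta_2=\pi+2\theta$. The Gauss--Bonnet formula gives
\begin{equation}\label{eq:triangle-area}
 |T(Q)|=2(\theta-\alpha),\qquad0<\alpha<\theta<\pi/2.
\end{equation}
The cell is \emph{symmetric} if $\beta_1=\beta_2$. Up to isometry, there is exactly one symmetric cell of each type. We denote its capacity by $2c(\alpha,\theta)$.

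To compare cells of the same type, we rotate the base about its midpoint and determine the sign of the variation by reflection. Fragal\`a and Velichkov \cite{FV} used this combination for Euclidean triangles. Here the reflection is applied to $\varphi$ in the rectangle.

\begin{proposition}\label{prop:symmetric}
Every proper cell $Q$ of type $(\alpha,\theta)$ satisfies $\Cc(Q)\geq2c(\alpha,\theta)$. Equality holds only if $Q$ is symmetric.
\end{proposition}

\begin{proof}
A triangle is determined by its angles. Hence the cells of the given type form, up to isometry, the family
\[
 \beta_1=\pi/2+\theta+\delta,\qquad\beta_2=\pi/2+\theta-\delta,
 \qquad0\leq\delta<\pi/2-\theta.
\]
We show that $d\Cc/d\delta>0$ for $\delta>0$.

Keep the apex and the two geodesics containing the walls fixed. Let $\sigma$ be arclength on the base, measured from its midpoint towards the first endpoint. The normal velocity of the base away from the apex is a Jacobi field, so it is a linear combination of $\cosh\sigma$ and $\sinh\sigma$. Its integral vanishes because $|T(Q)|$ is constant. It therefore equals $b\sinh\sigma$ for some $b$. If $r_1,r_2$ are the distances from the apex to the endpoints, the law of sines gives
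\[
 \frac{d}{d\delta}\log\frac{\sinh r_1}{\sinh r_2}
 =\tan(\theta-\delta)+\tan(\theta+\delta)>0.
\]
Thus $b>0$.

On the left half of $R$, set $W(x,y)=\varphi(x,y)-\varphi(\Cc-x,y)$. Then $\Delta W=qW$ with $q>0$. The function $W$ vanishes for $x=\Cc/2$ and for $y=1$, and is even across the other two sides. By \eqref{eq:corner}, $W=(4\delta/\pi)\log|z|+O(1)$ near $0$. The maximum principle gives $W<0$ in the left half of $R$ and on its open base.

Let $L$ be the length of the base. For $0<x<\Cc/2$, put
\[
 s_1(x)=\int_0^xe^{\varphi(t,0)}\,dt,\qquad
 s_2(x)=\int_0^xe^{\varphi(\Cc-t,0)}\,dt.
\]
Then $s_1<s_2$ and $s_1+s_2<L$, so $L/2-s_1>|L/2-s_2|$. Lemma~\ref{lem:hadamard} now yields
\[
 \frac{d\Cc}{d\delta}
 =b\int_0^{\Cc/2}\Bigl(e^{-\varphi(x,0)}\sinh(L/2-s_1)
 -e^{-\varphi(\Cc-x,0)}\sinh(L/2-s_2)\Bigr)dx>0.\qedhere
\]
\end{proof}

\section{Convexity for symmetric cells}
\label{sec:convexity}

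This section concerns the smooth function $c$ and its derivatives
\[
 \lambda=\frac{\partial c}{\partial\theta},\qquad
 h=-\frac{\partial c}{\partial\alpha}.
\]
Our aim is to show that $\lambda$ increases with $\theta$ along every level curve of $h$. We first express $\lambda$ and $h$ as boundary integrals. We then differentiate these expressions and determine the signs of the resulting terms.

\subsection{The half cell and its boundary identities}

The axis of a symmetric cell divides it into two congruent cells, each of capacity $c=c(\alpha,\theta)$. Throughout this section, $u$, $G$, $R$ and $\varphi$ refer to one of these half cells. Its base $B$ has length $l$. Its wall $V$ makes the angle $\pi/2+\theta$ with $B$ and corresponds to $x=0$. Its wall $M$ lies on the axis, is perpendicular to $B$, and corresponds to $x=c$.

On $B$ we use the distance $s\in[0,l]$ from the foot of $M$. On the walls we use the distance $r$ from the apex, and write $r_V,r_M$ for its values at their feet. The formulas for right triangles give
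\begin{equation}\label{eq:trig}
 \cosh l=\frac{\cos\alpha}{\cos\theta},\qquad
 \cosh r_M=\frac{\sin\theta}{\sin\alpha},\qquad
 \cosh r_V=\cosh r_M\cosh l,\qquad
 \frac{\partial l}{\partial\alpha}=-\frac1{\sinh r_M}.
\end{equation}

\begin{lemma}\label{lem:h}
We have
\begin{equation}\label{eq:h}
 h\sinh r_M=\int_MG\cosh(r-r_M)\,dr\geq\frac2\pi,
\end{equation}
and $\partial h/\partial\alpha>0$. Moreover, $h\to\infty$ as $\sin\theta/\sin\alpha\to1$, and $h\to0$ as $\alpha\to0$, locally uniformly for $0<\theta<\pi/2$.
\end{lemma}

\begin{proof}
For any $l>0$, let $C(l,\theta)$ be the capacity of the cell with base length $l$ and angles $\pi/2+\theta$ and $\pi/2$. This function is smooth, whether or not the cell is proper. The perpendicular to $B$ at $s=l$ divides the cell into a sector of angle $\theta$ and a half strip. On the half strip we use the conformal coordinates $s\in(0,l)$ and $\tau=\arctan\sinh d\in(0,\pi/2)$, where $d$ is the distance from $B$ and $s$ locates the nearest point of $B$. Put
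\[
 e(s)=\int_0^{\pi/2}(u_s^2+u_\tau^2)\,d\tau.
\]
Since $u$ is harmonic and is constant for $\tau=0$ and for $\tau=\pi/2$, the integral $\int(u_\tau^2-u_s^2)\,d\tau$ does not depend on $s$. Also, $u_s=0$ on $M$. Hence $e(s)\geq e(0)$, and the Cauchy--Schwarz inequality gives $e(0)\geq2/\pi$.

To obtain a trial function for another length $l'$, either remove a strip next to $M$, or attach a strip along $M$ on which $u$ is continued independently of $s$. In both cases,
\[
 C(l',\theta)\leq C(l,\theta)+(l'-l)e(0).
\]
Thus $C$ is concave in $l$, and $C_l=e(0)=\int_MG\cosh(r-r_M)\,dr$. By \eqref{eq:trig}, $h=C_l/\sinh r_M$, which proves \eqref{eq:h}. Both $l$ and $r_M$ have negative derivatives in $\alpha$, so $\partial h/\partial\alpha>0$. The first limit follows from \eqref{eq:h}. For the second, note that $r_M\to\infty$ while $l$ remains in a compact subset of $(0,\infty)$.
\end{proof}

The following identities combine Hadamard's formula with invariance under isometries. Related identities for mixed torsion on Euclidean right triangles are used in \cite{GHLZ}. Define
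\begin{equation}\label{eq:mu}
 \mu=\lambda\cosh l-\int_BG\sinh s\,ds.
\end{equation}

\begin{lemma}\label{lem:identities}
The half cell satisfies
\begin{align}
 \int_BG\cosh s\,ds&=\lambda\sinh l,\label{eq:B}\\
 \int_VG\cosh r\,dr&=\lambda\sinh r_V,&
 \int_VG\sinh r\,dr&=\lambda\cosh r_V-h,\label{eq:V}\\
 \int_MG\cosh r\,dr&=\mu\sinh r_M,&
 \int_MG\sinh r\,dr&=\mu\cosh r_M-h.\label{eq:M}
\end{align}
In particular, $\lambda>0$ and $\mu>0$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:hadamard} to four motions. The right triangle spanned by $B$ and the apex has area $\theta-\alpha$, and $\dot c=\lambda\dot\theta-h\dot\alpha$.

First translate the base along the axis, away from the apex. Its normal speed is $\cosh s$, so $\dot\alpha=0$ and $\dot\theta=\sinh l$. This gives \eqref{eq:B}.

Next rotate $V$ outward about the apex. Then $\dot\alpha=1$ and $\dot\theta-\dot\alpha=\cosh r_V-1$, which gives the second identity in \eqref{eq:V}. Rotating $V$ outward about its foot gives instead $\dot\theta=1$ and $\dot\alpha=\cosh r_V$. Hence
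\[
 \int_VG\sinh(r-r_V)\,dr=\lambda-h\cosh r_V.
\]
Expanding the hyperbolic sine yields the first identity in \eqref{eq:V}.

Finally, rotate the whole half cell about the apex towards $V$. The outward velocities on $V$, $M$ and $B$ are $\sinh r$, $-\sinh r$ and $\cosh r_M\sinh s$. The capacity is unchanged, so
\[
 \int_MG\sinh r\,dr
 =\int_VG\sinh r\,dr-\cosh r_M\int_BG\sinh s\,ds
 =\mu\cosh r_M-h.
\]
Combining this with \eqref{eq:h} gives the first identity in \eqref{eq:M}.
\end{proof}

Differentiation of these identities will produce the kernels
\begin{align*}
 k(r)&=G(r)\sinh r-\int_r^\infty G(t)\cosh t\,dt&&\text{on $V$ and on $M$},\\
 k_1(s)&=G(s)\sinh s+\int_0^sG(t)\cosh t\,dt&&\text{on }B,\\
 k_2(s)&=G(s)\cosh s+\int_0^sG(t)\sinh t\,dt+\mu&&\text{on }B.
\end{align*}
Write $G_0$ for the value of $G$ at the foot of $M$.

\begin{lemma}\label{lem:signs}
The following statements hold.
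\begin{enumerate}
\item $\varphi_{xx}>0$ on $V$ away from its foot, and $\varphi_{xx}<0$ on $M$.
\item $k>0$ on $V$ and $k<0$ on $M$.
\item $\mu\geq G_0$. The quotient $k_1/k_2$ is strictly increasing on $[0,l)$ and lies between $0$ and $\tanh l$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\varphi_x$ solves the linearized equation
\begin{equation}\label{eq:linear}
 \Delta v=2e^{2\varphi}v.
\end{equation}
It vanishes on $V$, on $M$ and for $y=1$, and it is even across $B$. Since $\kappa=1+2\theta/\pi>1$, formula \eqref{eq:corner} gives $\varphi_x=(2\theta/\pi)x/|z|^2+O(|z|)$. The maximum principle shows that $\varphi_x>0$ in $R$ and on the open base. Hopf's lemma gives (1); at the foot of $M$, apply it after reflection across $B$. We also see that $G'(s)\geq0$ on $B$.

For (2), place the apex at $0\in\D$ and put $F=\log f$. Then $G\sinh^2r=|F'|^{-2}$. The bounded harmonic function $\arg(iF')$ is the angle from the outward radial direction to the image of the vertical direction. It vanishes on both walls and on the ideal side. On the open base it is the angle between a radius and the normal, so it is nonzero and has one sign. By Hopf's lemma and the Cauchy--Riemann equations, $\log|F'|$ is strictly monotone along the path that goes out along $V$, crosses the ideal side and returns along $M$. It tends to $-\infty$ at the start of this path, so it is increasing. Hence $g(r)=G(r)\sinh^2r$ is strictly decreasing on $V$ and strictly increasing on $M$. Now (2) follows from
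\[
 k(r)=\int_r^\infty\bigl(g(r)-g(t)\bigr)\frac{\cosh t}{\sinh^2t}\,dt.
\]

For (3), set
\[
 \chi(s)=\mu\cosh s-\int_0^sG(t)\sinh(s-t)\,dt.
\]
Then $\chi''-\chi=-G$ and $\chi'(0)=0$. Equations \eqref{eq:mu} and \eqref{eq:B} give $\chi'(l)=0$. Since $(\chi')''-\chi'=-G'\leq0$, the function $\chi'$ has no negative minimum. Therefore $\chi'\geq0$, $\chi\geq\mu>0$, and $\mu-G_0=\chi''(0)\geq0$. Direct calculation gives
\[
 k_2\sinh s-k_1\cosh s=\chi',\qquad
 k_2\cosh s-k_1\sinh s=G+\chi.
\]
The first identity shows that $0\leq k_1/k_2\leq\tanh s$. Together they give
\[
 k_1'k_2-k_1k_2'=G'\chi'+2G(G+\chi)>0.\qedhere
\]
\end{proof}

\subsection{Sign changes of the variation of the metric}

Let $\alpha$ be a smooth function of $\theta$, and denote the total derivative with respect to $\theta$ by a dot. Put $w=\dot\varphi$, where the derivative is taken at fixed $(x,y)$. By Lemma~\ref{lem:liouville}, $w$ solves \eqref{eq:linear}, vanishes for $y=1$, and is even across $B$ and $V$. Differentiating the identity $\varphi_x(c,y)=0$ and formula \eqref{eq:corner} gives
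\begin{equation}\label{eq:w-data}
 w_x=-\dot c\,\varphi_{xx}\quad\text{on }M,\qquad
 w=\frac2\pi\log|z|+O(1)\quad\text{near }0.
\end{equation}

\begin{lemma}\label{lem:variation}
We have
\begin{align}
 \dot h-\dot\lambda\cosh r_V&=\int_Vkw\,dr,\label{eq:dV}\\
 \dot h-\dot\mu\cosh r_M&=\int_Mkw\,dr,\label{eq:dM}\\
 \dot\mu-\dot\lambda\cosh l&=\int_Bk_1w\,ds,\label{eq:dB1}\\
 -\dot\lambda\sinh l-\dot c\,G_0^{-1/2}(\mu-G_0)&=\int_Bk_2w\,ds.\label{eq:dB2}
\end{align}
\end{lemma}

\begin{proof}
We differentiate the integrals in Lemma~\ref{lem:identities} in the coordinates of $R$. Near $0$, the differentiated integrands are $O(|z|^{-2\theta/\pi}|\log|z||)$, and near $y=1$ they are bounded. Differentiation under the integral sign is therefore justified.

On $V$ we have $G\,dr=e^{-\varphi}\,dy$ and $r=r_V+\int_0^ye^\varphi$. At fixed $y$, this gives $\dot r=\dot r_V+\int_{r_V}^rw$. The second identity in \eqref{eq:V} yields
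\[
 \int_VG\left(\Bigl(\dot r_V+\int_{r_V}^rw\Bigr)\cosh r-w\sinh r\right)dr
 =\dot\lambda\cosh r_V+\lambda\dot r_V\sinh r_V-\dot h.
\]
The terms containing $\dot r_V$ cancel by the first identity in \eqref{eq:V}. Fubini's theorem gives \eqref{eq:dV}. On $M$, the total derivative of $\varphi(c,y)$ is $w+\dot c\varphi_x=w$. Thus the same calculation, applied to \eqref{eq:M}, proves \eqref{eq:dM}.

On $B$ we have $s=\int_x^ce^\varphi$. At fixed $x$, therefore,
\[
 \dot s=\dot c\,G_0^{-1/2}+\int_0^sw,\qquad
 \dot l-\dot s=\int_s^lw.
\]
For $\psi=\sinh$ or $\psi=\cosh$, the derivative of $\int_BG\psi\,ds=\int_0^ce^{-\varphi}\psi(s)\,dx$ is
\[
 \dot c\,G_0^{1/2}\psi(0)+\int_BG(\psi'\dot s-\psi w)\,ds.
\]
Differentiate \eqref{eq:mu} and substitute \eqref{eq:B}. Then differentiate \eqref{eq:B} and substitute \eqref{eq:mu}. The results are
\begin{align*}
 \dot\mu&=\dot\lambda\cosh l+\int_BG\bigl(w\sinh s+(\dot l-\dot s)\cosh s\bigr)ds,\\
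 0&=\dot\lambda\sinh l+\mu\dot l-\dot c\,G_0^{1/2}
 +\int_BG\bigl(w\cosh s+(\dot l-\dot s)\sinh s\bigr)ds.
\end{align*}
Fubini's theorem gives \eqref{eq:dB1} and \eqref{eq:dB2}.
\end{proof}

The function $w$ compares neighboring half cells aligned along $V$. Aligning them along $M$ gives $w+\dot c\varphi_x$ instead. Each of these functions has only two sources, one at the corner and one on a wall. We use both descriptions to restrict the signs of $w$.

\begin{lemma}\label{lem:nodal}
Suppose that $w$ is positive at some point of $V$. Then $\dot c>0$ and $w\geq0$ on $M$. Moreover, there is $s_0\in[0,l)$ such that, on $B$, $w\geq0$ for $s<s_0$ and $w\leq0$ for $s>s_0$.
\end{lemma}

\begin{proof}
Let $R_\varepsilon=\{z\in\overline R:|z|\geq\varepsilon\}$, and let $\Gamma$ be its circular boundary arc. We take $\varepsilon$ so small that $w<0$ on $\Gamma$ and that the given points in each argument below lie outside the closed disk of radius $\varepsilon$. Traverse $\partial R_\varepsilon$ in the following order: down $M$, along $B$, along $\Gamma$, up $V$, and along $y=1$. We use two observations.

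First, let $v$ be continuous on $R_\varepsilon$, solve \eqref{eq:linear} for $y<1$, vanish for $y=1$, and be even across $B$. Then every component of $\{v>0\}\cap R_\varepsilon$ contains either a point of $\Gamma$ or a point of a wall at which the outward normal derivative of $v$ is positive. Indeed, $v$ attains its maximum on the component. By \eqref{eq:linear} and reflection, this cannot happen in the interior or on the open base. If it happens on a wall away from $\Gamma$, Hopf's lemma applies. The same statement holds for $-v$.

Second, a path on which $v>0$ and a path on which $v<0$ are disjoint. Their endpoints therefore cannot alternate along $\partial R_\varepsilon$.

\smallskip
\noindent\emph{Alignment along $V$.}
Let $p\in V$ satisfy $w(p)>0$. By the first observation, a path in $\{w>0\}$ joins $p$ to a point $p'\in M$ with $w_x(p')>0$. Equation \eqref{eq:w-data} and Lemma~\ref{lem:signs}(1) give $\dot c>0$. Consequently, $w_x>0$ on all of $M$. Every positive component of $w$ thus reaches $M$, and every negative component reaches $\Gamma$.

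If $w$ were negative at a point of $M$ above $p'$, a negative path from that point to $\Gamma$ would cross the positive path from $p$ to $p'$. Hence $w\geq0$ on $M$ above $p'$. Similarly, suppose that $w(s')<0<w(s)$ on $B$ with $s'<s$. A negative path from $s'$ to $\Gamma$ would cross a positive path from $s$ to $M$. Since $w<0$ near $s=l$, this proves the assertion about $B$.

\smallskip
\noindent\emph{Alignment along $M$.}
Put $\widetilde w=w+\dot c\varphi_x$. This function solves \eqref{eq:linear}, vanishes for $y=1$, is even across $B$, and agrees with $w$ on $M$. Its outward normal derivative is zero on $M$ and equals $-\dot c\varphi_{xx}<0$ on $V$. Thus every positive component of $\widetilde w$ reaches $\Gamma$, and every negative component reaches $\Gamma\cup V$. By \eqref{eq:corner},
\[
 \widetilde w(\varepsilon e^{it})
 =\frac{2\theta\dot c}{\pi}\frac{\cos t}\varepsilon+\frac2\pi\log\varepsilon+E_\varepsilon(t),
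 \qquad0\leq t\leq\pi/2,
\]
where $E_\varepsilon$ and $E_\varepsilon'$ are bounded uniformly as $\varepsilon\to0$. For small $\varepsilon$, this expression is positive on $[0,\pi/4]$ and strictly decreasing on $[\pi/4,\pi/2]$. In our boundary order, all positive points of $\Gamma$ therefore precede all its negative points.

Suppose that $w(p'')<0$ at a point $p''\in M$ below $p'$. Join $p'$ to $\Gamma$ by a path in $\{\widetilde w>0\}$, and join $p''$ to $\Gamma\cup V$ by a path in $\{\widetilde w<0\}$. The endpoints of these paths alternate, which is impossible. Hence $w\geq0$ on all of $M$.
\end{proof}

\subsection{Strict convexity}

Fix $\eta>0$. By Lemma~\ref{lem:h}, the equation $h(\alpha,\theta)=\eta$ has a unique solution $\alpha=\alpha_\eta(\theta)\in(0,\theta)$, which is smooth in $\theta$. It is the unique maximizer in
\begin{equation}\label{eq:Psi}
 \Psi_\eta(\theta)=\max_{0<\alpha<\theta}\bigl(c(\alpha,\theta)+\eta\alpha\bigr),
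 \qquad0<\theta<\pi/2.
\end{equation}
Set $\Psi_\eta(0)=0$.

\begin{theorem}\label{thm:convex}
For every $\eta>0$, the function $\Psi_\eta$ is continuous, strictly increasing and strictly convex on $[0,\pi/2)$.
\end{theorem}

\begin{proof}
The number $c$ is at most the conformal capacity of a segment of length $l$, and $\cosh l<1/\cos\theta$. Hence $\Psi_\eta(\theta)\to0$ as $\theta\to0$. For $\theta>0$, take $\alpha=\alpha_\eta(\theta)$. Then $\dot h=0$ and $\Psi_\eta'=\lambda>0$. It remains to prove that $\dot\lambda>0$.

Suppose that $\dot\lambda\leq0$ at some $\theta$. Equation \eqref{eq:dV} gives $\int_Vkw\,dr\geq0$. On $V$, the kernel $k$ is positive and $w$ is negative near the foot. Thus $w$ is positive somewhere on $V$, and Lemma~\ref{lem:nodal} applies. Since $k<0$ and $w\geq0$ on $M$, equation \eqref{eq:dM} gives
\[
 \dot\mu\geq0.
\]

On the other hand, put $\gamma=k_1(s_0)/k_2(s_0)\in[0,\tanh l]$. By Lemmas~\ref{lem:signs}(3) and~\ref{lem:nodal}, the function $(k_1-\gamma k_2)w$ is nonpositive on $B$ and negative near $s=l$. Equations \eqref{eq:dB1} and \eqref{eq:dB2} therefore imply
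\[
 \dot\mu<\dot\lambda(\cosh l-\gamma\sinh l)-\gamma\dot c\,G_0^{-1/2}(\mu-G_0)\leq0.
\]
The last inequality uses $\dot c>0$ and $\mu\geq G_0$. This contradiction proves the theorem.
\end{proof}

\section{Balanced systems of cells around a polygon}
\label{sec:systems}

To apply Theorem~\ref{thm:convex}, we need disjoint cells based on the sides of a polygon, all with the same value of $h$, whose triangles cover the polygon. Such systems play the role of the proportional systems in \cite{SZ}. We parametrize cells by their ideal endpoints. This allows a base to be only part of a side, and allows some sides of a nonconvex polygon to carry no cell.

Throughout this section we use the Klein model, in which geodesics are Euclidean chords. Fix a polygon $P$ with $N$ sides. Its boundary and the unit circle are oriented counterclockwise.

\subsection{Visibility from the ideal boundary}

The universal cover $X$ of the closed annulus $\overline\D\setminus\operatorname{int}P$ is a strip. One boundary line consists of vertices $v_j$ and open sides $e_j=(v_j,v_{j+1})$, where $j\in\mathbb Z$. The other is parametrized by $\zeta\in\mathbb R$, which projects to $e^{i\zeta}$. The deck transformation sends $j$ to $j+N$ and $\zeta$ to $\zeta+2\pi$. We use the same letters for points and sides of $P$ and for their lifts.

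We say that $\zeta$ \emph{sees} $q\in e_j$ if the open segment from $q$ to $e^{i\zeta}$ misses $P$ and lifts to a path from $q$ to $\zeta$. This lift is a \emph{sight line}. It is transversal to $e_j$, and seeing is an open condition on $(q,\zeta)$. Two distinct sight lines meet at most once, and an interior intersection is transversal. Hence sight lines whose endpoints occur in the same weak order on the two boundary lines do not cross.

Let $S_j(\zeta)$ be the set of points of $e_j$ seen by $\zeta$. For $\zeta\leq\zeta'$, put
\[
 B_j(\zeta,\zeta')=S_j(\zeta)\cap S_j(\zeta').
\]

\begin{lemma}\label{lem:visibility}
If $B_j(\zeta,\zeta')$ is nonempty, then it is the open interval with endpoints $\inf S_j(\zeta)$ and $\sup S_j(\zeta')$. If also $\zeta<\zeta'$, its closure is the base of a cell $Q_j(\zeta,\zeta')$ whose ideal side is the projection of $[\zeta,\zeta']$ and whose interior misses $P$.
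\end{lemma}

\begin{proof}
Suppose that $q\in S_j(\zeta)$, $q'\in S_j(\zeta')$ and $q<q'$. The part of $X$ between the two sight lines is a closed disk. It is bounded by segments and, if $\zeta<\zeta'$, by an arc of the unit circle. All its corner angles are less than $\pi$. It is therefore locally convex, and Euclidean shortest paths in it are straight. Hence it projects injectively onto a convex set. It follows that both $\zeta$ and $\zeta'$ see every point of $[q,q']$. This proves the first assertion. The second follows by letting $q$ and $q'$ tend to the endpoints.
\end{proof}

The rays from $e^{i\zeta}$ that meet $P$ fill a closed Euclidean angle. All but finitely many of them start with a sight line, and the point seen depends monotonically on the direction. Let $\omega_j(\zeta)$ be the Euclidean angle subtended by $S_j(\zeta)$. Each $\omega_j$ is lower semicontinuous, while $\sum_{j\in\mathbb Z}\omega_j$ is the whole angle and is continuous. Thus the sum over any set of indices is continuous.

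Let $\ell_j(\zeta)$ be the line through $e^{i\zeta}$ that divides this angle, in order, into parts of sizes $\sum_{i<j}\omega_i$ and $\sum_{i\geq j}\omega_i$. It depends continuously on $\zeta$. Let $H_j^\pm(\zeta)$ be the open Euclidean half planes bounded by it, labeled so that $H_j^\pm(\zeta)$ contains $e^{i(\zeta\pm\varepsilon)}$ for small $\varepsilon>0$. By Lemma~\ref{lem:visibility}, when $B_j(\zeta,\zeta')\neq\varnothing$, the lines
\begin{equation}\label{eq:lines}
 \ell_j(\zeta)\quad\text{and}\quad\ell_{j+1}(\zeta')
\end{equation}
pass through its endpoints. They contain the walls of $Q_j(\zeta,\zeta')$ if $\zeta<\zeta'$.

For $\zeta\leq\zeta'$, define $m_j=\zeta'-\zeta+\omega_j(\zeta)$ and
\[
 \rho_j=
 \begin{cases}
 0,&B_j=\varnothing,\\
 (1+h(\alpha,\theta))^{-1},&Q_j\text{ is a proper cell of type }(\alpha,\theta),\\
 1,&B_j\neq\varnothing\text{ and the lines \eqref{eq:lines} do not meet in }\D.
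 \end{cases}
\]
If $m_j=0$, then $B_j=\varnothing$ and $H_j^\pm(\zeta)=H_{j+1}^\pm(\zeta')$. If $\zeta=\zeta'$ and $m_j>0$, then $\rho_j=1$.

\begin{lemma}\label{lem:continuity}
The function $m_j\rho_j$ is continuous on $\{\zeta\leq\zeta'\}$.
\end{lemma}

\begin{proof}
Since $m_j$ is continuous and $0\leq\rho_j\leq1$, it suffices to prove that $\rho_j$ is continuous at each point with $m_j>0$. For a cell with base length $L$, write $2\theta=\beta_1+\beta_2-\pi$ and
\[
 E=\sin\beta_1\sin\beta_2(\cosh L-1).
\]
By the law of cosines for angles, the cell is proper exactly when $\theta>0$ and $\cos2\theta+E<1$. In that case,
\begin{equation}\label{eq:cosine}
 \cos2\alpha=\cos2\theta+E.
\end{equation}

Suppose first that $B_j\neq\varnothing$ at the given point. This remains true nearby. The lines \eqref{eq:lines} are transversal to $e_j$, so $L,\beta_1,\beta_2$ vary continuously. The only case to check is a sequence of proper cells whose limiting lines do not meet in $\D$. Since $E$ has a positive limit, \eqref{eq:cosine} shows that $\theta$ has a limit in $(0,\pi/2)$ and that $\alpha\to0$. Lemma~\ref{lem:h} gives $\rho_j\to1$.

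Suppose next that $B_j=\varnothing$ at the given point. Then $\zeta<\zeta'$. Consider a convergent sequence of parameters with nonempty bases, and pass to a subsequence along which the endpoints of the bases converge. We have $E\to0$. Otherwise the cells would converge to a cell whose interior misses $P$, and the interior points of its base would be seen by both $\zeta$ and $\zeta'$.

The angle $\beta_1$ cannot tend to zero. That would make $e^{i\zeta}$ the last point of the closed arc on the outer side of the line containing $e_j$, although $e^{i\zeta'}$ comes later on this arc. Similarly, $\beta_2$ has a positive limit. Since $E\to0$, either one of these angles tends to $\pi$, or $L\to0$. In the first case $\theta$ has a positive limit. In the second, $2\theta$ tends to the positive angle between the rays from the limiting base point to $e^{i\zeta}$ and $e^{i\zeta'}$. Thus the cells are eventually proper, and \eqref{eq:cosine} gives $\sin\theta/\sin\alpha\to1$. Lemma~\ref{lem:h} now gives $\rho_j\to0$.
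\end{proof}

We next locate the parameters for which all bases are empty. Let $K$ be the convex hull of $P$, and let $\mathcal K$ be the set of indices $k$ for which $v_k$ is a vertex of $K$. These vertices occur in the same cyclic order on $\partial K$ and $\partial P$.

For $k\in\mathcal K$, prolong the outgoing and incoming edges of $K$ beyond $v_k$. Lift the resulting rays from $v_k$, and denote their ideal endpoints by $a_k$ and $b_k$, respectively. Then $a_k<b_k$. If $k'$ follows $k$ in $\mathcal K$, the interval $(a_k,b_{k'})$ projects onto the arc in the outer half plane of the edge $[v_k,v_{k'}]$.

\begin{lemma}\label{lem:hull}
Let $k\in\mathcal K$.
\begin{enumerate}
\item A point $\zeta\geq b_k$ sees no point of $e_j$ with $j<k$. A point $\zeta\leq a_k$ sees no point of $e_j$ with $j\geq k$.
\item The sets $H_k^-(b_k)$ and $H_k^+(a_k)$ are the outer half planes of the incoming and outgoing edges of $K$ at $v_k$, respectively.
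\item Let $(\zeta_j)$ be nondecreasing, with $\zeta_{j+N}=\zeta_j+2\pi$, and suppose that all $B_j(\zeta_j,\zeta_{j+1})$ are empty. Then either $\zeta_i\geq b_i$ for all $i\in\mathcal K$, or $\zeta_i\leq a_i$ for all $i\in\mathcal K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lifted ray from $v_k$ to $b_k$ divides $X$ into two parts. A sight line from $\zeta\geq b_k$ to a side with $j<k$ would have to enter the earlier part through this ray, possibly at its ideal endpoint. Its projection would then enter the outer half plane of the incoming edge and remain there. That half plane misses $P$. This proves the first assertion in (1), and the second is symmetric. Thus $\ell_k(b_k)$ is the supporting line through $e^{ib_k}$ with $P\subset\overline{H_k^+(b_k)}$. This and the symmetric statement give (2).

For (3), prolong $e_k$ and $e_{k-1}$ beyond $v_k$, and denote the ideal endpoints of the lifted rays by $a_k'$ and $b_k'$. The angle of $P$ at $v_k$ is contained in that of $K$, so
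\[
 a_k\leq a_k'<b_k'\leq b_k.
\]
Let $k'$ follow $k$ in $\mathcal K$. For $a_k'<\zeta<b_{k'}$, the segment from $v_k$ to $e^{i\zeta}$ meets $P$ only at $v_k$ and points strictly to the outer side of $e_k$. Hence $\zeta$ sees all points of $e_k$ sufficiently close to $v_k$.

Suppose that $\zeta_k>a_k'$. Since $B_k(\zeta_k,\zeta_{k+1})$ is empty, we must have $\zeta_{k+1}\geq b_{k'}$. Therefore $\zeta_{k'}\geq b_{k'}>a_{k'}'$. Iteration and periodicity give the first alternative. If $\zeta_k\leq a_k'$, then $\zeta_k<b_k'$, and the same argument in the reverse direction gives the second.
\end{proof}

\subsection{Existence of a balanced covering}

The equations that equalize the numbers $\rho_j$ leave one parameter free. We use this parameter to obtain the covering property.

\begin{theorem}\label{thm:system}
For every polygon $P$ with $N$ sides, there are $\eta>0$ and at most $N$ proper cells $Q_j$, of types $(\alpha_j,\theta_j)$, with the following properties.
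\begin{enumerate}
\item Their bases lie on distinct sides of $P$. Their interiors are pairwise disjoint and miss $P$. Their ideal sides follow the order of their bases and partition $\partial\D$, apart from endpoints.
\item $h(\alpha_j,\theta_j)=\eta$ for every $j$.
\item The sectors $Q_j\cup T(Q_j)$ cover $\D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Number the vertices so that $0\in\mathcal K$. Let $\Pi$ be the set of nondecreasing sequences $(\zeta_j)$ with $\zeta_{j+N}=\zeta_j+2\pi$ and $a_0\leq\zeta_0\leq b_0$. In the coordinates $\zeta_0$ and $t_j=\zeta_{j+1}-\zeta_j$, $0\leq j<N$, it is the product of an interval and a simplex. Evaluate $B_j,Q_j,m_j,\rho_j$ at $(\zeta_j,\zeta_{j+1})$, and evaluate $\ell_j,H_j^\pm$ at $\zeta_j$. With sums over one period, put
\[
 \bar\rho=\frac{\sum m_j\rho_j}{\sum m_j},\qquad
 g_j=m_j(\rho_j-\bar\rho),\qquad
 Z=\{g_0=\cdots=g_{N-1}=0\}\subset\Pi.
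\]
The denominator is at least $2\pi$, so these functions are continuous by Lemma~\ref{lem:continuity}. Moreover,
\begin{equation}\label{eq:inward}
 \sum g_j=0,\qquad g_j\geq0\quad\text{whenever }t_j=0.
\end{equation}

\smallskip
\noindent\emph{The points of $Z$.}
At a point of $Z$, we have $\rho_j=\bar\rho$ whenever $m_j>0$. The value $\bar\rho=1$ is impossible. Indeed, if $\rho_j=1$, then $\ell_j$ and $\ell_{j+1}$ are disjoint in $\D$ and cross the line of $e_j$ in order and in the same direction. Hence $H_{j+1}^+\cap\D\subsetneq H_j^+\cap\D$. These sets are equal when $m_j=0$, so periodicity would give a contradiction.

If $\bar\rho=0$, then all $B_j$ are empty, and Lemma~\ref{lem:hull}(3) gives $\zeta_0\in\{a_0,b_0\}$. Call a point of $Z$ \emph{balanced} if $0<\bar\rho<1$. At such a point, the cells $Q_j$ with $m_j>0$ are proper and satisfy (2). They also satisfy (1). Since ordered sight lines do not cross, their lifts have disjoint interiors for all $j\in\mathbb Z$, and so do their projections over one period. Each $\zeta_k$ is an ideal endpoint of a cell with index less than $k$ and of a cell with index at least $k$. Lemma~\ref{lem:hull}(1) therefore gives
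\begin{equation}\label{eq:between}
 a_k<\zeta_k<b_k,\qquad k\in\mathcal K.
\end{equation}
In particular, a point of $Z$ is balanced exactly when $a_0<\zeta_0<b_0$.

\smallskip
\noindent\emph{Failure of the covering property.}
Assume that no balanced point satisfies (3). At a balanced point,
\[
 Q_j\cup T(Q_j)=\overline{H_j^+}\cap\overline{H_{j+1}^-}\cap\D
 \qquad\text{when }m_j>0.
\]
Let $z\in\D$ belong to none of these sectors. If $z\in\overline{H_j^+}$ and $m_j>0$, then $z\in H_{j+1}^+$. By iteration and periodicity, $z$ belongs either to all $H_j^+$ or to all $H_j^-$. Thus at least one of the sets
\[
 U^\pm=\D\cap\bigcap_jH_j^\pm
\]
is nonempty.

They cannot both be nonempty. If $z^\pm\in U^\pm$, then all the lines $\ell_j$, directed towards $e^{i\zeta_j}$, cross the segment $[z^-,z^+]$ in the same direction. All $e^{i\zeta_j}$ therefore lie strictly on one side of the chord through $z^-$ and $z^+$. The ideal side of some cell $Q_j$ then contains both ends of this chord. By convexity, $z^+\in Q_j$, contradicting $z^+\in H_{j+1}^+$.

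Let $Z^+$ consist of the points of $Z$ with $\zeta_0=b_0$ and the balanced points with $U^+\neq\varnothing$. Define $Z^-$ in the same way, using $a_0$ and $U^-$. These sets partition $Z$. We claim that both are open in $Z$. This is clear at balanced points, because the lines depend continuously on the parameters.

Suppose that a point of $Z$ with $\zeta_0=b_0$ is a limit of points of $Z^-$. These are eventually balanced. By \eqref{eq:between} and Lemma~\ref{lem:hull}(3), the limit satisfies $\zeta_k=b_k$ for every $k\in\mathcal K$. Points chosen from the corresponding sets $U^-$ have an accumulation point in $\overline\D$. By Lemma~\ref{lem:hull}(2), it lies in the closed outer half plane of every edge of $K$. This is impossible: for any point of the plane, the signed inward distances to the edge lines, weighted by the edge lengths, add up to twice the Euclidean area of $K$. The case $\zeta_0=a_0$ is symmetric. This proves the claim, so $Z^+$ and $Z^-$ are compact.

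\smallskip
\noindent\emph{The fixed point argument.}
Choose a continuous function $\tau$ on $\Pi$ equal to $-1$ on $Z^+\cup\{\zeta_0=b_0\}$ and to $1$ on $Z^-\cup\{\zeta_0=a_0\}$. The vector field $Y=(\tau,g_0,\ldots,g_{N-1})$ has no zero. By \eqref{eq:inward}, it lies in the tangent cone of $\Pi$ at every point.

Apply Brouwer's theorem to the map that sends $p\in\Pi$ to the point of $\Pi$ nearest to $p+Y(p)$. At a fixed point, $Y(p)$ also lies in the normal cone of $\Pi$. Hence $Y(p)=0$, a contradiction. Some balanced point must therefore satisfy (3).
\end{proof}

\begin{corollary}\label{cor:angles}
The cells in Theorem~\ref{thm:system} satisfy
\[
 \sum_j\theta_j\geq\pi+\frac{|P|}2,\qquad\sum_j\alpha_j\leq\pi.
\]
\end{corollary}

\begin{proof}
Let $m$ be the number of cells. The geodesic joining the ideal endpoints of $Q_j$ divides it into a half plane and a quadrilateral of area $\pi-2\theta_j$. The open half planes are disjoint and miss $P$, so $m\geq3$. Their complement is an ideal $m$-gon containing all the quadrilaterals. Thus $\D\setminus\bigcup Q_j$ has area
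\[
 (m-2)\pi-\sum_j(\pi-2\theta_j)=2\sum_j\theta_j-2\pi.
\]
This set contains the interior of $P$ and is covered by the triangles $T(Q_j)$. By \eqref{eq:triangle-area},
\[
 |P|\leq2\sum_j\theta_j-2\pi\leq2\sum_j(\theta_j-\alpha_j).\qedhere
\]
\end{proof}

\section{The sharp inequality and the case of equality}
\label{sec:main}

We now combine the comparison of cells, the convexity theorem and the balanced covering.

\begin{theorem}\label{thm:main}
Let $n\geq3$, and let $P$ be a simple hyperbolic polygon with at most $n$ sides and area $A$. Then
\[
 \capa P\geq\capa P_n(A).
\]
Equality holds if and only if $P$ is a regular $n$-gon.
\end{theorem}

\begin{proof}
Put $\theta_*=(\pi+A/2)/n$. The rays from the center of $P_n(A)$ through its vertices divide its exterior into $n$ symmetric cells of type $(\pi/n,\theta_*)$. Its capacitary potential is even across these rays, so
\[
 \capa P_n(A)=2n\,c(\pi/n,\theta_*).
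\]

Let $Q_1,\ldots,Q_m$ and $\eta$ be given by Theorem~\ref{thm:system}. Then $m\leq n$ and $\alpha_j=\alpha_\eta(\theta_j)$. Set $\theta_j=0$ for $m<j\leq n$. The capacitary potential $U$ of $P$ restricts to a trial function on each cell. Using, in order, Proposition~\ref{prop:symmetric}, Theorem~\ref{thm:convex} with Corollary~\ref{cor:angles}, and \eqref{eq:Psi}, we obtain
\begin{align*}
 \frac12\capa P
 &\geq\frac12\sum_{j=1}^m\Cc(Q_j)
 \geq\sum_{j=1}^mc(\alpha_j,\theta_j)
 =\sum_{j=1}^n\Psi_\eta(\theta_j)-\eta\sum_{j=1}^m\alpha_j\\
 &\geq n\Psi_\eta(\theta_*)-\eta\pi
 \geq n\,c(\pi/n,\theta_*).
\end{align*}
This proves the inequality.

Suppose that equality holds. Since $\Psi_\eta$ is strictly convex and strictly increasing, all $n$ numbers $\theta_j$ equal $\theta_*$. In particular, $m=n$, and every side of $P$ carries a cell. Uniqueness of the maximizer in \eqref{eq:Psi} gives $\alpha_j=\pi/n$, and Proposition~\ref{prop:symmetric} shows that each $Q_j$ is symmetric. Thus every $Q_j$ is congruent to a cell of $P_n(A)$.

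Equality in the first step implies that $U|_{Q_j}$ is the minimizer for $\Cc(Q_j)$. Both angles of $Q_j$ exceed $\pi/2$, so \eqref{eq:corner} shows that $\nabla U$ is unbounded at both endpoints of its base. By reflection, $\nabla U$ is bounded near each interior point of a side of $P$. Each base is therefore a whole side. Consecutive cells then have a common finite vertex and a common ideal vertex, and hence a common wall. It follows that $P$ has the same side lengths and angles as $P_n(A)$, so it is regular. The converse follows from the invariance of capacity under isometries.
\end{proof}

The case $n=3$ is the conjecture stated in \cite{NV}. Regarding an $n$-gon as a polygon with at most $n+1$ sides also gives strict monotonicity in the number of sides.

\begin{corollary}
Among hyperbolic triangles of given area, the equilateral triangle is the unique minimizer of conformal capacity up to isometry. For $n\geq3$ and $0<A<(n-2)\pi$, we have $\capa P_{n+1}(A)<\capa P_n(A)$.
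\end{corollary}

\appendix

\section{Boundary behavior and dependence on parameters}
\label{app:regularity}

We prove the two lemmas stated in Section~\ref{sec:cells}. In the Poincar\'e disk, a cell is bounded by four arcs of circles or lines. They meet transversally, and the angles at the two ideal vertices are right angles.

\begin{proof}[Proof of Lemma~\ref{lem:liouville}]
The equation for $\varphi$ says that the metric has curvature $-1$. By Schwarz reflection, $f$ extends conformally across the open sides of $R$ and across its two upper corners. Reflections in the base and walls are hyperbolic isometries, so $\varphi$ is even across these sides. Near $y=1$, the quotient $(1-|f|^2)/(1-y)$ is smooth, and it equals $2|f'|$ for $y=1$. This gives the assertion about $\varphi+\log(1-y)$.

At a finite corner, apply an isometry so that $f(0)=0$ and the base lies on the positive real axis. Then $f^{1/\kappa}$ maps the two sides of $R$ near $0$ into the coordinate axes. Reflection in these axes gives
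\[
 f(z)=z^\kappa g(z^2)^\kappa,
\]
where $g$ is holomorphic, real on the real axis, and $g(0)>0$. Substitution in the definition of $\varphi$ proves \eqref{eq:corner}.

Now let $Q_t$ be a smooth family of cells. There is a smooth family of diffeomorphisms $\Phi_t$ of the plane, with $\Phi_0$ the identity, carrying each side of $Q_0$ to the corresponding side of $Q_t$. Indeed, near a corner the defining functions of the two arcs are local coordinates, and the resulting local velocity fields can be joined by a partition of unity.

The function $u_t\circ\Phi_t$ minimizes a coercive quadratic form, with coefficients smooth in $t$, on a fixed affine subspace of $H^1(Q_0)$. It therefore depends smoothly on $t$ in $H^1$, and so does the capacity. Elliptic regularity, applied to its derivatives in $t$, gives joint smoothness up to the boundary away from the corners. The same then holds for the conformal maps $f_t$. Cauchy's formula on small circles about the corners shows that the holomorphic extensions constructed above, including $g$, depend smoothly on $t$. This proves the last assertion.
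\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hadamard}]
Let $\xi$ be the velocity field of $\Phi_t$ at $t=0$. In this calculation we use Euclidean gradients. Since $u$ is a minimizer and is harmonic,
\[
 \dot\Cc
 =\int_Q\bigl(|\nabla u|^2\operatorname{div}\xi-2\langle D\xi\,\nabla u,\nabla u\rangle\bigr)
 =\int_Q\operatorname{div}\bigl(|\nabla u|^2\xi-2\langle\xi,\nabla u\rangle\nabla u\bigr).
\]
At distance $\varepsilon$ from a corner of angle $\beta<\pi$, we have $|\nabla u|^2=O(\varepsilon^{\pi/\beta-2})$. The corners therefore contribute nothing to the divergence theorem. If $\xi_\perp$ is the outward normal component of $\xi$, the boundary integrand is $|\nabla u|^2\xi_\perp$ on the walls and $-|\nabla u|^2\xi_\perp$ on the other two sides. On the ideal side, $\xi_\perp=0$. Finally, the product of squared gradient, normal velocity and arclength is the same in the Euclidean and hyperbolic metrics.
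\end{proof}

\begin{thebibliography}{99}

\bibitem{BHS}
R.~W. Barnard, P.~Hadjicostas and A.~Yu. Solynin,
\emph{The Poincar\'e metric and isoperimetric inequalities for hyperbolic polygons},
Trans. Amer. Math. Soc. \textbf{357} (2005), 3905--3932.

\bibitem{Beardon}
A.~F. Beardon,
\emph{The Geometry of Discrete Groups},
Springer, New York, 1983.

\bibitem{BSV}
D.~Betsakos, A.~Solynin and M.~Vuorinen,
\emph{Conformal capacity of hedgehogs},
arXiv:2205.08107.

\bibitem{BBF}
B.~Bogosel, D.~Bucur and I.~Fragal\`a,
\emph{Proof of the polygonal Saint-Venant inequality conjectured by P\'olya--Szeg\"o},
arXiv:2611.24573.

\bibitem{FV}
I.~Fragal\`a and B.~Velichkov,
\emph{Serrin-type theorems for triangles},
Proc. Amer. Math. Soc. \textbf{147} (2019), 1615--1626.

\bibitem{Gehring}
F.~W. Gehring,
\emph{Inequalities for condensers, hyperbolic capacity, and extremal lengths},
Michigan Math. J. \textbf{18} (1971), 1--20.

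\bibitem{GHLZ}
C.~Gui, Y.~Hu, Q.~Li and C.~Zhang,
\emph{Mixed torsion on right triangles and the P\'olya--Szeg\H{o} monotonicity problem for regular polygons},
arXiv:2606.13448.

\bibitem{Karlin}
S.~Karlin,
\emph{Total Positivity}, Vol.~I,
Stanford University Press, Stanford, 1968.

\bibitem{Li}
Y.~Li,
\emph{A proof of the polygonal Faber--Krahn inequality},
arXiv:2611.27968.

\bibitem{NV}
M.~M.~S. Nasser and M.~Vuorinen,
\emph{Isoperimetric properties of condenser capacity},
J. Math. Anal. Appl. \textbf{499} (2021), 125050.

\bibitem{PS}
G.~P\'olya and G.~Szeg\H{o},
\emph{Isoperimetric Inequalities in Mathematical Physics},
Princeton University Press, Princeton, 1951.

\bibitem{Solynin}
A.~Yu. Solynin,
\emph{Isoperimetric inequalities for polygons and dissymmetrization},
Algebra i Analiz \textbf{4} (1992), no.~2, 210--234.

\bibitem{SZ}
A.~Yu. Solynin and V.~A. Zalgaller,
\emph{An isoperimetric inequality for logarithmic capacity of polygons},
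Ann. of Math. (2) \textbf{159} (2004), 277--303.

\bibitem{Wang}
H.~Wang,
\emph{The P\'olya--Szeg\H{o} inequalities for polygons},
arXiv:2611.22305.

\end{thebibliography}

\end{document}
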